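\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,enumerate,a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On the maximal singular fibres of elliptic surfaces in characteristic $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N$ we determine, up to an error of at most $24$, the least Euler number of an elliptic surface over $\PP^1$ with a fibre of type $I_N$ in characteristic $2$ or $3$. This gives an explicit formula for the maximal multiplicative fibre at Euler number $12n$ which is exact for all $n\le X$ with $O(\sqrt X)$ exceptions. We also treat the types $I_N^*$, and we extend the non-existence of a K3 surface with a fibre of type $I_{19}$ in characteristic $2$ to half of all Euler numbers.
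\end{abstract}

\section{Introduction}

How large can a singular fibre be on an elliptic surface over $\PP^1$ with Euler number $12n$? Over $\C$ the answer is $I_{10n-1}$ for multiplicative fibres and $I^*_{10n-6}$ for additive ones. The bound is Davenport's inequality \cite{Dav}, and it is attained by work of Stothers \cite{St}; see Shioda \cite{Sh}.

In positive characteristic, the K3 case $n=2$ was settled by Sch\"utt \cite{S}. The complex answer persists except in characteristic $2$, where it drops to $I_{18}$ and $I_{13}^*$. Sch\"utt and Schweizer \cite{SS2} then found all the K3 surfaces in question. For general $n$ they showed in \cite{SS1} that inseparable base change produces fibres beyond the complex bounds. They also gave adjusted bounds, of the form Euler number minus a constant. These are attained along sparse sequences built from powers of the characteristic, but they do not determine the maximal fibre for the Euler numbers in between.

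In this paper we solve the problem for almost all Euler numbers in the two characteristics with wild ramification. Let $k$ be an algebraically closed field of characteristic $p=2$ or $3$. We define a constant $c$ and the \emph{special powers} of $p$ as follows:
$$
\begin{array}{|c||c|l|}
\hline
p & c & \text{special powers}\\
\hline\hline
2 & 4 & 8,\ 32,\ 128,\ \hdots,\ 8\cdot 4^i,\ \hdots\\
\hline
3 & 3 & 3,\ 9,\ 27,\ \hdots,\ 3\cdot 3^i,\ \hdots\\
\hline
\end{array}
$$
For $N\ge 1$ put
\[
R(N)=\begin{cases}
\dfrac{N+6}{5}, & \text{if no special power divides $N$,}\\[2ex]
\dfrac c7\left(\dfrac NQ+6\right), & \text{if $Q$ is the largest special power dividing $N$,}
\end{cases}
\]
and let $L(N)=\lceil (N+R(N))/12\rceil$.

\begin{Theorem}\label{thm}
Let $N,n\ge 1$.
\begin{enumerate}[(a)]
\item If an elliptic surface over $\PP^1_k$ with Euler number $12n$ has a fibre of type $I_N$, then $n\ge L(N)$.
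\item If $n\ge L(N)+2$, then such a surface exists.
\end{enumerate}
\end{Theorem}

In characteristic $2$ the bound in (a) is attained for infinitely many $N$ (Remark \ref{Rem:sharp}) and missed for infinitely many others (Proposition \ref{Prop:mod4}). So the gap between (a) and (b) cannot be removed altogether.

Let $M(n)$ be the largest $N$ such that $I_N$ occurs at Euler number $12n$, and let $B(n)$ be the largest $N$ with $L(N)\le n$. Explicitly,
\begin{equation}\label{eq:B}
B(n)=\max\left\{\,10n-1,\ \ \max_{Q\text{ special}}\ Q\left\lfloor\frac{84n-6c}{7Q+c}\right\rfloor\,\right\}.
\end{equation}
This function is constant on long intervals, so the gap in Theorem \ref{thm} rarely affects the maximal fibre.

\begin{Theorem}\label{thmM}
We have $B(n-2)\le M(n)\le B(n)$ for all $n\ge 3$. For all $n\le X$ with $O(\sqrt X)$ exceptions,
\[
M(n)=B(n),
\]
and the maximal fibre occurs on infinitely many non-isomorphic elliptic surfaces with Euler number $12n$.
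\end{Theorem}

\emph{Proof:}
The inequalities follow from Theorem \ref{thm}. Taking $\sqrt n\le Q\le 8\sqrt n$ in (\ref{eq:B}), we see that $B(n)=12n-O(\sqrt n)$. Hence $R(B(n))=O(\sqrt n)$. For large $n$ this forces $B(n)$ to be divisible by a power of $p$ which is at least a constant times $\sqrt n$. It follows that the non-decreasing function $B$ takes only $O(\sqrt X)$ values on $[X/2,X]$. Summing over dyadic intervals, we get $B(n-3)=B(n)$ for all $n\le X$ with $O(\sqrt X)$ exceptions.

For such $n$, the fibre type $I_{B(n)}$ occurs already at Euler number $12(n-1)$. Quadratic twisting at a variable place then gives infinitely many surfaces with Euler number $12n$ (Lemma \ref{Lem:raise}). \qed

We do not determine $M(n)$ for the exceptional $n$. The types $I_N^*$ are treated in Section \ref{s:star}.

The proof of Theorem \ref{thm} (a) is of the same kind as the inequality of Pesenti and Szpiro \cite{PS}. Their result bounds the separable degree of $j$ in terms of the conductor, which does not change under Frobenius base change. We need the discriminant, which does change, and we need the optimal constant. In Section \ref{s:wild} we control the discriminant through the Artin-Schreier class of $j^{-1/2}$ resp.~$j^{-1/3}$. The global inequality follows in Section \ref{s:ineq} by counting zeroes and poles of a logarithmic differential. A related restriction on supersingular places is due to Schweizer \cite[Lemma 2.4]{Schw}.

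The surfaces for (b) are constructed in Sections \ref{s:cheb} and \ref{s:exist}. Here we adapt an idea of Dujella \cite{Duj}, who obtained polynomials within a bounded distance of Davenport's bound by substituting binary recurrences into an identity of Danilov \cite{Dan}. Danilov's identity is a map of degree $6$. For inseparable surfaces it has to be replaced by a map of degree $7$. The remaining residue classes are reached by patching.

\textbf{Conventions:}
All elliptic surfaces are relatively minimal and have a section. Except in Theorem \ref{Thm:ineq}, the base curve is $\PP^1$. The Euler number $e(S)$ equals the degree of the minimal discriminant. At an additive fibre the discriminant vanishes to order at least $c$ (see \cite[\S 5]{SS2}).

\section{Wild ramification and Frobenius base change}
\label{s:wild}

In this section we work over $k((t))$, with valuation $v$ and derivation $f'=df/dt$. For $p=3$ we use the Weierstrass form $y^2=x^3+a_2x^2+a_4x+a_6$, for which
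\begin{equation}\label{eq:d3}
\Delta=a_2^2a_4^2-a_4^3-a_2^3a_6,\qquad j=a_2^6/\Delta.
\end{equation}
For $p=2$ we use the general Weierstrass form. With $b=a_1^2a_6+a_1a_3a_4+a_2a_3^2+a_4^2$, it has
\begin{equation}\label{eq:d2}
\Delta=a_3^4+a_1^3a_3^3+a_1^4b,\qquad j=a_1^{12}/\Delta.
\end{equation}
These formulas become additive once we extract a root of $j$. Let $u\neq0$, and assume $a_2a_4\neq0$ resp.~$a_1a_3\ne0$. Clearing denominators shows that the relation $u^{c-1}=1/j$ is equivalent to
\begin{align}
Z^3-Z+u&=-\frac{u\,a_2^3\,a_6}{a_4^3}, & Z&=\frac{a_2^2\,u}{a_4} & &(p=3),\label{eq:AS3}\\
Z^4+Z+u&=\frac{u\,a_1^4\,b}{a_3^4}, & Z&=\frac{a_1^3\,u}{a_3} & &(p=2).\label{eq:AS2}
\end{align}

We first derive a lower bound for the discriminant. Consider an integral Weierstrass equation with $j=J^q$, where $q$ is a power of $p$ and $J'\ne0$. Put
\begin{equation}\label{eq:notation}
r=v(J),\qquad \kappa=v(tJ'/J),\qquad \delta=v(\Delta).
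\end{equation}
Then $\kappa\ge 0$, with equality if and only if $p\nmid r$. By (\ref{eq:d3}) and (\ref{eq:d2}),
\begin{equation}\label{eq:cong}
qr+\delta=\begin{cases}6\,v(a_2), & \text{if } p=3,\\ 12\,v(a_1), & \text{if } p=2.\end{cases}
\end{equation}

\begin{Lemma}\label{Lem:lower}
Assume $r>c\kappa$. If $p=3$, then $\delta\ge r-2\kappa$. If $p=2$, then
\[
\delta\ \ge\ \begin{cases}
\frac12(r-3\kappa), & \text{if } q=1,\\
r-3\kappa, & \text{if } q=2,8,32,\hdots,\\
2(r-3\kappa), & \text{if } q=4,16,64,\hdots
\end{cases}
\]
In particular, $\delta>0$.
\end{Lemma}

\emph{Proof:}
In $F=k((t^{1/(c-1)}))$ choose $u_0$ with $u_0^{c-1}=1/J$, and put $u=u_0^q$. For a rational number $\sigma>0$ define an additive map $F\to k$ by the finite sum
\[
\lambda_\sigma\Big(\sum_s f_s\,t^s\Big)=\sum_{i\in\Z}\big(f_{-\sigma c^i}\big)^{1/c^i}.
\]
It vanishes on all elements $Z^c-Z$.

Take $\sigma=\frac r{c-1}-\kappa$. Since $v(tu_0')=-\sigma$, the term $t^{-\sigma}$ occurs in $u_0$, and $\sigma$ is a $p$-adic unit. No other term $t^{-\sigma c^i}$ occurs in $u_0$. For $i<0$ this is because the exponent has $p$ in its denominator. For $i>0$ it is because $r>c\kappa$ gives $c\sigma>\frac r{c-1}=-v(u_0)$. Hence
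\[
\lambda_{q\sigma}(u)=\lambda_\sigma(u_0)^q\neq0.
\]
Consequently every element $\rho=Z^c-Z+u$ with $Z\in F$ contains a term $t^{-\tau}$ with $\tau\in q\sigma c^{\Z}$. As $\tau$ is $p$-integral, we have $\tau\ge\sigma$. For $p=2$ we can say more: $\tau\ge2\sigma$ if $q$ is not a power of $4$, and otherwise $\tau=\sigma$ or $\tau\ge4\sigma$.

\textbf{1st case:} $\boldsymbol{p=3.}$ We may assume $\delta<qr$, since otherwise there is nothing to prove. Then $v(a_2)>\delta/3$ by (\ref{eq:cong}), and (\ref{eq:d3}) forces $v(a_4)=\delta/3$. Since $v(ua_2^3)=\delta/2$, the element $\rho$ given by (\ref{eq:AS3}) has $v(\rho)\ge-\delta/2$. Thus $\sigma\le\delta/2$, as claimed.

\textbf{2nd case:} $\boldsymbol{p=2.}$ Now we may assume $\delta<qr/2$. Then $v(a_1)>\delta/4$, and (\ref{eq:d2}) forces $v(a_3)=\delta/4$. In (\ref{eq:AS2}) the factor $ua_1^4/a_3^4$ has valuation $-2\delta/3$. Hence $\tau\le2\delta/3$. This proves the claim except when $q\ge4$ is a power of $4$ and $\tau=\sigma$.

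In that case $ua_1^4/a_3^4$ is a square, and $v(b-a_4^2)\ge\delta/2$. Differentiating, we obtain
\[
v(t\rho')=-\frac{2\delta}3+v(tb')\ge-\frac\delta6.
\]
The term $t^{-\sigma}$ survives in $t\rho'$ because $\sigma$ is a $2$-adic unit. So $\delta\ge6\sigma=2(r-3\kappa)$. \qed

We turn to upper bounds. For $j\ne0$ with $v(j)>0$, let $d(j)$ be the least value of $v(\Delta)$ among the integral Weierstrass equations with invariant $j$. Let $\gamma(r)$ be the least integer $\delta\ge r$ with $\delta\equiv4r\bmod12$ if $p=2$, resp.~$\delta\equiv3r\bmod6$ if $p=3$. We record that
\begin{equation}\label{eq:gamma}
\begin{array}{llll}
\gamma(1)=4, & \gamma(6)=12, & \gamma(r)\le r+9 & \quad(p=2),\\
\gamma(1)=3, & \gamma(3)=3, & \gamma(r)\le r+4 & \quad(p=3).
\end{array}
\end{equation}

\begin{Lemma}\label{Lem:upper}
Let $J\in k((t))$ be non-zero with $r=v(J)>0$.
\begin{enumerate}[(i)]
\item We have $r+d(J)\le12\lceil r/6\rceil$ if $p=2$, and $r+d(J)\le6\lceil r/3\rceil$ if $p=3$.
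\item For every special power $Q$ we have $d(J^Q)\le\gamma(r)$.
\item Assume that there is an $\alpha\in k((t))$ with
\[
\begin{array}{lll}
v(\alpha)=-3, & v(1/J-\alpha^4-\alpha^3)\ge-8 & \quad(p=2),\\
v(\alpha)=-2, & v(1/J-\alpha^2+\alpha^3)\ge-3 & \quad(p=3).
\end{array}
\]
Then $d(J^q)=0$ for every power $q$ of $p$.
\end{enumerate}
\end{Lemma}

\emph{Proof:}
We write down the equations. Coefficients which are not mentioned are zero.

(i) Take $a_1=t^{\lceil r/6\rceil}$, $a_6=a_1^6/J$, resp.~$a_2=t^{\lceil r/3\rceil}$, $a_6=-a_2^3/J$.

(ii) Put $\delta=\gamma(r)$, choose $u_0$ with $u_0^{c-1}=1/J$, and let $u=u_0^Q$.

For $p=3$ let $Z=-(u_0+u_0^3+\hdots+u_0^{Q/3})$. Then $Z^3-Z+u=u_0$ and $Z/u\in k((t))$. Put
\[
a_2=t^{(Qr+\delta)/6},\qquad a_4=a_2^2\,u/Z,\qquad a_6=-J^{(Q-1)/2}(a_4/a_2)^3.
\]
Then $v(a_4)=\delta/3$ and $v(a_6)=(\delta-r)/2\ge0$, and (\ref{eq:AS3}) holds.

For $p=2$ let $Z=u_0^2+u_0^8+\hdots+u_0^{Q/4}$, the exponents running through the numbers $2\cdot4^i$. Then $Z^4+Z+u=u_0^2$ and $Z/u\in k((t))$. Put
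\[
a_1=t^{(Qr+\delta)/12},\qquad a_3=a_1^3\,u/Z,\qquad a_4=J^{(Q-2)/6}(a_3/a_1)^2,\qquad a_2=a_1a_4/a_3.
\]
Then $v(a_3)=\delta/4$ and $v(a_4)=(\delta-r)/3\ge0$. Since $\delta\le4r$ and $Q\ge8$, we have $v(a_1)\ge v(a_3)$, so $a_2$ is integral as well. Moreover $b=a_4^2$, and (\ref{eq:AS2}) holds.

In both cases the equation has invariant $J^Q$, and $v(\Delta)=\delta$ by (\ref{eq:cong}).

(iii) For $p=2$ take $a_1=t$ and $a_3=t^3\alpha$. By assumption $\Delta=t^{12}/J$ can be solved with an integral $a_2$. For $p=3$ take $a_2=t$ and $a_4=t^2\alpha$, and solve $\Delta=t^6/J$ with an integral $a_6$. In both cases $\Delta$ is a unit. Finally raise all coefficients to the $q$-th power. \qed

\section{A sharp inequality of Szpiro type}
\label{s:ineq}

We attach a constant $\mu$ to each degree of inseparability $q$:
$$
\begin{array}{|c||c|c|c||c|c|}
\hline
 & \multicolumn{3}{c||}{p=2} & \multicolumn{2}{c|}{p=3}\\
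\hline
q & 1,\,2,\,4 & 8,\,32,\,128,\hdots & 16,\,64,\,256,\hdots & 1 & 3,\,9,\,27,\hdots\\
\hline
\mu & 5/q & 7/4 & 7/8 & 5 & 7/3\\
\hline
\end{array}
$$
In the notation of (\ref{eq:notation}), with $r$ of arbitrary sign, define the weight
\[
w=r-6\,v(J'/J)=r+6-6\kappa.
\]

\begin{Proposition}\label{Prop:local}
We always have $w\le\mu\delta$. The inequality is strict if $q=1$, $r\ge0$ and $\delta>0$.
\end{Proposition}

\emph{Proof:}
If $r<0$, then $w\le5$ and $\delta\ge q$, while $\mu\ge5/q$ throughout the table. If $r=0$, then $\kappa\ge1$ and $w\le0$. So let $r>0$. Note that $w\equiv r\bmod6$.

If $r\le c\kappa$, then $\kappa\ge1$, so $p$ divides $r$ and $w$. Moreover $w\le6-r$ for $p=3$, and $w\le6-r/2$ for $p=2$. Hence
\begin{equation}\label{eq:small}
w\le c\qquad\text{if } r\le c\kappa.
\end{equation}
If $\delta=0$, we are in this situation by Lemma \ref{Lem:lower}. Then $6\mid r$ by (\ref{eq:cong}), so $w\le0$. From now on we can therefore assume that $\delta\ge c$.

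\textbf{1st case:} $\boldsymbol{p=3.}$ By (\ref{eq:small}) only $r>3\kappa$ needs attention. Then Lemma \ref{Lem:lower} gives $w\le\delta+6-4\kappa$. For $q=1$ this is at most $3\delta$. For $q\ge3$, equation (\ref{eq:cong}) shows that $3\mid\delta$. If $\delta\ge6$, then $w\le2\delta$. If $\delta=3$, then $r$ is odd. Either $\kappa\ge1$ and $w\le5$, or $\kappa=0$, $r=1$ and $w=7$.

\textbf{2nd case:} $\boldsymbol{p=2}$, \textbf{and} $\boldsymbol{q\le2}$ \textbf{or} $\boldsymbol q$ \textbf{special.} Again we can assume $r>4\kappa$. For $q=1$, Lemma \ref{Lem:lower} gives $w\le2\delta+6<5\delta$. Otherwise it gives $w\le\delta+6-3\kappa$. This is at most $\frac52\delta$, which settles $q=2$. For special $q$ we have $4\mid\delta$. If $\delta\ge8$, then $w\le\frac74\delta$. If $\delta=4$, then $r\equiv1\bmod3$ by (\ref{eq:cong}). Either $\kappa\ge1$ and $w\le7$, or $\kappa=0$, $r=1$ and $w=7$.

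\textbf{3rd case:} $\boldsymbol{p=2}$ \textbf{and} $\boldsymbol{q=4,16,\hdots}$ We show that $w\le\frac78\delta$. By (\ref{eq:cong}) we have $4\mid\delta$ and $w\equiv-\delta/4\bmod3$. Lemma \ref{Lem:lower} and (\ref{eq:small}) leave two possibilities:
\[
\kappa=0,\ \ w\text{ odd},\ \ 7\le w\le\tfrac\delta2+5,\qquad\text{or}\qquad
\kappa\ge1,\ \ w\text{ even},\ \ w\le\tfrac\delta2+2.
\]
This suffices for $\delta\ge16$. For $\delta=4,8,12$, the congruence gives $w\le2,7,9$ respectively. \qed

\begin{Theorem}\label{Thm:ineq}
Let $S$ be an elliptic surface over a curve of genus $g$ whose $j$-map is non-constant with degree of inseparability $q$. Let $\Sigma$ be a set of poles of $j$, and $N$ the sum of their orders. Then
\[
\frac Nq\ \le\ 6\,(2g-2+\#\Sigma)+\mu\sum_{P\notin\Sigma}v_P(\Delta).
\]
\end{Theorem}

\emph{Proof:}
Write $j=J^q$. The divisor of $J$ has degree $0$, and that of $dJ/J$ has degree $2g-2$. So the weights of all places add up to $12-12g$. The places in $\Sigma$ contribute at most $6\,\#\Sigma-N/q$. To the other places we apply Proposition \ref{Prop:local}. \qed

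For comparison, applying \cite[Theorem 0.1]{PS} to the underlying separable surface and bounding the conductor by the discriminant gives the coefficient $6$ in place of $\mu$.

\emph{Proof of Theorem \ref{thm} (a):}
Let $D=12n-N$ be the degree of the discriminant away from the given fibre. We have to show $D\ge R(N)$. We know that $q\mid N$, and Theorem \ref{Thm:ineq} gives
\[
\mu D\ge\frac Nq+6.
\]
If $q$ is special, this implies $D\ge\frac c7(\frac Nq+6)\ge R(N)$. If $p=2$ and $q=16,64,\hdots$, then $q/2$ is special and $D\ge\frac47(\frac N{q/2}+12)\ge R(N)$.

In the remaining cases $D\ge(N+6)/5$. This is at least $R(N)$ unless $N<24$ and a special power divides $N$. For those $N$ we have $R(N)<6$, so we can assume $D<6$. As $D\equiv-N\bmod6$, this leaves $(N,D)=(8,4)$ for $p=2$, and $(N,D)=(3,3),(9,3)$ for $p=3$. Each time $D=R(N)$. \qed

\section{Chebyshev base change}
\label{s:cheb}

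The proof of Proposition \ref{Prop:local} tells us what to look for. Up to a bounded number of exceptions, the zeroes of $J$ should either be simple or admit good reduction. We now construct such functions of large degree.

For $\eta=\pm1$ define
\[
F_\eta(X)=\begin{cases}
X^6\,(X-\beta)^\eta,\quad \beta=1, & \text{if } p=2,\\[1ex]
\dfrac{(X^2-1)^3\,(X-\beta)^\eta}{\eta\,(1-\beta)^{\eta+3}},\quad \beta^{\eta+3}=-1, & \text{if } p=3.
\end{cases}
\]
Up to an affine change of coordinate, $F_{-1}$ is the reduction of the $j$-map of $X_0(5)$, which underlies Danilov's identity. Let $C_h$ be the Chebyshev polynomial defined by $C_h(z+z^{-1})=z^h+z^{-h}$.

\begin{Lemma}\label{Lem:cheb}
Let $p\nmid h$. The function $A_h^\eta(T)=F_\eta(C_h(T))$ has a pole of order $(6+\eta)h$ at $\infty$. Its other zeroes and poles are:
\begin{itemize}
\item $h$ simple zeroes if $\eta=1$, resp.~$h$ simple poles if $\eta=-1$;
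\item one zero of order $6$ if $p=2$, resp.~two zeroes of order $3$ if $p=3$;
\item zeroes which satisfy the condition of Lemma \ref{Lem:upper} (iii).
\end{itemize}
\end{Lemma}

\emph{Proof:}
Write $T=z+z^{-1}$, $s=z^h$ and $X=s+s^{-1}$. The polynomial $C_h$ is unramified above finite values other than $\pm2$, and $\beta\ne\pm2$. This gives the first item. The remaining zeroes lie above $X=\pm2$, that is at $z^{2h}=1$. The values $z=\pm1$ correspond to $T=\pm2$, where $C_h'=\pm h^2\ne0$. This gives the second item.

At all other points above $X=\pm2$, the functions $T$, $z$ and $s$ generate the same complete local field. So it remains to expand $1/F_\eta(s+s^{-1})$ at $s=\pm1$.

For $p=2$ use the parameter $t=s+1$. Then $X=t^2/s$. Modulo $t^4$ we find
\[
\frac{t^{12}}{F_\eta}=s^6\,(1+X)^{-\eta}\equiv(1+t^2)(1+t^2+t^3)\equiv1+t^3.
\]
Thus we can take $\alpha=t^{-3}$.

For $p=3$ use the parameter $t=s-s^{-1}$. Then $t^2=X^2-1$ and $X\equiv\varepsilon(1-t^2)\bmod t^4$ with $\varepsilon=\pm1$. The condition on $\beta$ says precisely that $\varepsilon(\varepsilon-\beta)^{\eta+3}$ does not depend on $\varepsilon$. Hence, modulo $t^4$,
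\[
\frac{t^6}{F_\eta}=\frac{\eta\varepsilon(\varepsilon-\beta)^{\eta+3}}{(X-\beta)^\eta}\equiv\eta\varepsilon(\varepsilon-\beta)^3+(\varepsilon-\beta)^2\,t^2.
\]
Thus we can take $\alpha=-\eta\varepsilon(\varepsilon-\beta)\,t^{-2}$. \qed

This only produces pole orders divisible by $7$ or $5$. The next lemma allows us to add pole orders without changing anything at the zeroes. It is an instance of the standard method of patching covers along tame ends (cf.~\cite{HS}). Let $K$ be the completion of an algebraic closure of $k((\pi))$.

\begin{Lemma}\label{Lem:patch}
Let $J_1,\hdots,J_l\in k(T)$ have poles at $\infty$ of orders $m_1,\hdots,m_l$ prime to $p$. Then there is a $J\in K(T)$ with a pole of order $m_1+\hdots+m_l$ at $\infty$ and with the following property. The zeroes and finite poles of $J$ correspond bijectively to those of all the $J_i$, and at corresponding points there is an isomorphism of complete local fields over $K$ which carries $J_i$ to $J$.
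\end{Lemma}

\emph{Proof:}
Choose distinct $w_1,\hdots,w_l\in k$ and put $\varrho_i=|\pi|^{1/m_i}$. We consider $J_i$ on the open disc $U_i=\{|T|<1/\varrho_i\}$, and
\[
G=\pi^{-1}\prod_i(W-w_i)^{m_i}\qquad\text{on}\qquad V=\PP^1_K\setminus\bigcup_i\{|W-w_i|\le\varrho_i\}.
\]
The function $G$ has no zeroes on $V$, and its only pole is $\infty$. The zeroes and finite poles of $J_i$ lie in $\{|T|\le1\}$.

Since $p\nmid m_i$, the binomial series provides an $m_i$-th root of $J_i$ on $\{1<|T|<1/\varrho_i\}$, and an $m_i$-th root of $G$ on $\{\varrho_i<|W-w_i|<1\}$. Each of these roots has a dominant linear term, so it maps its annulus isomorphically onto $\{1<|z|<1/\varrho_i\}$. We glue $U_i$ to $V$ by identifying the two roots. Then $G$ and the $J_i$ glue to a meromorphic function $J$.

The glued space is the affinoid $\{|W-w_i|\ge1\text{ for all }i\}$ with an open disc inserted into each of its $l$ holes. It is therefore a smooth proper rigid curve with a reduction which is a tree of projective lines. Such a curve is projective of genus zero, and its meromorphic functions are rational \cite[Chapters 4 and 5]{FP}. It remains to choose a coordinate which has its pole at the point $\infty$ of $V$. \qed

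Note that the sum of the $m_i$ is allowed to be divisible by $p$.

\section{Fibre type $I_N$}
\label{s:exist}

We first pass from $j$-invariants to surfaces.

\begin{Lemma}\label{Lem:twist}
Let $j\in k(T)$ have a pole of order $N\ge1$ at $\infty$. For a zero $P$ of $j$, write $d_P(j)$ for the local invariant $d(j)$ at $P$. Then there is an elliptic surface $S$ with invariant $j$ and a fibre of type $I_N$ at $\infty$ such that
\[
e(S)\le\deg j+\sum_{j(P)=0}d_P(j)+\begin{cases}0, & \text{if } p=2,\\ 6, & \text{if } p=3.\end{cases}
\]
\end{Lemma}

\emph{Proof:}
The curve $y^2+xy=x^3+1/j$, resp.~$y^2=x^3+x^2-1/j$, has invariant $j$ and is semistable away from the zeroes of $j$. At each zero $P$ the value $d_P(j)$ is realised by a local quadratic twist.

For $p=2$ this twist adds a term $f_P\,x^2$. We can take for $f_P$ a polynomial in $1/(T-P)$, because integral elements give trivial local twists. The global twist by $\sum f_P$ does what we want.

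For $p=3$ we twist by the product of the $T-P$ over those $P$ where the local twist is non-trivial. If their number is odd, we include one more factor at a smooth fibre. This creates a fibre of type $I_0^*$. \qed

\begin{Lemma}\label{Lem:raise}
If a fibre type $I_N$ with $N\ge1$ occurs at Euler number $12n$, then it occurs on infinitely many non-isomorphic elliptic surfaces with Euler number $12(n+1)$.
\end{Lemma}

\emph{Proof:}
For $p=3$, twisting at two smooth fibres creates two fibres of type $I_0^*$. For $p=2$, twisting by $1/(T-P)$ at a smooth fibre with $j(P)\ne0$ creates one fibre of type $I_4^*$ with $v_P(\Delta)=12$ (see \cite[\S 5]{SS2}). Only finitely many automorphisms of $\PP^1$ preserve $j$, so varying the places gives infinitely many isomorphism classes. \qed

\emph{Proof of Theorem \ref{thm} (b):}
By Lemma \ref{Lem:raise} it suffices to find one surface $S$ with a fibre of type $I_N$ and
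\begin{equation}\label{eq:goal}
e(S)<N+R(N)+36.
\end{equation}
We may construct it over $K$. Indeed, the coefficients of a global Weierstrass equation lie in a finitely generated $k$-algebra. Invert the leading coefficients of $\Delta$ and of $a_1$ resp.~$a_2$, and specialise at a $k$-point. This preserves the fibre of type $I_N$ at $\infty$, and it cannot increase the Euler number.

With an integer $s\ge1$ we associate the monomial $T^s$ if $p\nmid s$, and the two monomials $T$, $T^{s-1}$ if $p\mid s$. Their degrees are prime to $p$ and add up to $s$.

\textbf{1st case: a special power divides $\boldsymbol N$.} Write $N=Qm$ with $Q$ the largest one. If $m\le7$, take $j=(T^m)^Q$. Lemmas \ref{Lem:upper} (ii) and \ref{Lem:twist} give $e(S)\le N+22$.

If $m>7$, write $m=7h+s$ with $p\nmid h$ and $1\le s\le14$. Let $J$ be obtained by patching $A_h^{+1}$ with the monomials associated with $s$, and take $j=J^Q$. This is a polynomial of degree $N$. By Lemmas \ref{Lem:upper} and \ref{Lem:cheb} and by (\ref{eq:gamma}), the contributions to $e(S)-N$ are bounded as follows:
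$$
\begin{array}{|c||c|c|c|}
\hline
 & \text{zeroes of } A_h^{+1} & \text{monomials} & \text{extra twist}\\
\hline\hline
p=2 & 4h+12 & s+12 & 0\\
\hline
p=3 & 3h+6 & s+6 & 6\\
\hline
\end{array}
$$
Hence $e(S)-N\le ch+s+24$. Since $R(N)>ch+\frac37s$ and $s\le14$, we obtain (\ref{eq:goal}).

\textbf{2nd case: no special power divides $\boldsymbol N$.} If $N\le5$, take $j=T^N$. Lemmas \ref{Lem:upper} (i) and \ref{Lem:twist} give $e(S)\le18$.

If $N>5$, write $N=5h+s$ with $p\nmid h$ and $1\le s\le10$. Let $j$ be obtained by patching $A_h^{-1}$ with the monomials associated with $s$. In the bound of Lemma \ref{Lem:twist}, the function $A_h^{-1}$ contributes $6h$ to $\deg j$ and at most $6$ to the sum over the zeroes. By Lemma \ref{Lem:upper} (i) the monomials contribute at most $24$ in total, or at most $36$ if $p=2$ and $s\in\{8,10\}$. Thus
\[
e(S)\le\begin{cases}6h+36, & \text{if } s\le7,\\ 6h+42, & \text{if } s\ge8.\end{cases}
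\]
Since $N+R(N)=6h+\frac65(s+1)$, we obtain (\ref{eq:goal}) again. \qed

\begin{Remark}\label{Rem:sharp}
Let $p=2$, let $h$ be odd and $Q$ special. Without any patching, $j=(A_h^{+1})^Q$ gives a surface with a fibre of type $I_{7hQ}$ and Euler number at most $(7Q+4)h+12$. This number equals $12\,L(7hQ)$, so Theorem \ref{thm} (a) is sharp for these fibres.
\end{Remark}

\section{Type $I_{10n-1}$ in characteristic $2$}

For $n=2$, formula (\ref{eq:B}) gives $B(2)=19$. In characteristic $2$ this fibre does not exist \cite{S}, \cite[\S 7]{SS2}. The failure is the first instance of a general obstruction.

\begin{Proposition}\label{Prop:mod4}
Let $p=2$. If an elliptic surface with Euler number $12n$ has a fibre of type $I_{10n-1}$, then $n\equiv0$ or $1\bmod4$.
\end{Proposition}

\emph{Proof:}
Place the fibre at $\infty$. Then $a=a_1$ has degree $n$ and $\Delta$ has degree $2n+1$. Since $10n-1$ is odd, we have $q=1$, and the weights of the finite places add up to $10n+5=5\deg\Delta$. So Proposition \ref{Prop:local} is an equality at every finite place. In particular, $a$ is prime to $\Delta$.

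At a root of $a$ of multiplicity $m$ we have $r=12m$ and $w=\delta=0$, so $\kappa=2m+1$. Lemma \ref{Lem:lower} forces $r\le4\kappa$, that is $m=1$. Hence $a$ is squarefree, and $\Delta'$ has a double zero at each root of $a$. Comparing degrees, we find
\[
\Delta=\lambda\,(Ta^2+f^2),\qquad \lambda\in k^*,\quad f\in k[T],\quad\deg f\le n.
\]
By (\ref{eq:d2}), $\Delta$ is a fourth power modulo $a^3$. So its second Hasse derivative $\lambda(Ta'^2+f'^2)$ vanishes at the roots of $a$. Write
\[
Ta'^2+f'^2=a\,g,\qquad\deg g<n.
\]
Differentiating gives $a'^2=a'g+ag'$. As $a$ is prime to $a'$, it divides $g+a'$, so $g=a'$.

Now write $a=U^2+TV^2$. Here $U$ and $V$ are coprime, and $a'=V^2$. The relation $Ta'^2+f'^2=aa'$ becomes $f'=UV$. In characteristic $2$ every derivative is a square, so both $U$ and $V$ are squares. Therefore $n=\deg(U^2+TV^2)\equiv0$ or $1\bmod4$. \qed

We do not know whether the fibre exists for all $n\equiv0,1\bmod4$.

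\section{Fibre type $I_N^*$}
\label{s:star}

In characteristic $3$ a fibre of type $I_N^*$ with $N\ge1$ is tame. The discriminant vanishes to order $N+6$, and $j$ has a pole of order $N$.

\begin{Proposition}\label{Prop:star3}
Let $p=3$. Theorems \ref{thm} and \ref{thmM} hold for the fibre types $I_N^*$ with $N\ge1$, if $L$ and $B$ are replaced by
\[
L^*(N)=\left\lceil\frac{N+6+R(N)}{12}\right\rceil,\qquad
B^*(n)=\max\left\{10n-6,\ \max_{Q\text{ special}}Q\left\lfloor\frac{84n-60}{7Q+3}\right\rfloor\right\}.
\]
\end{Proposition}

\emph{Proof:}
The proof of Theorem \ref{thm} (a) only used the pole order of $j$ and the congruence $D\equiv-N\bmod6$. So it applies to $D=12n-N-6$. For the existence, let the twist in Lemma \ref{Lem:twist} ramify at $\infty$ as well. This raises the bound for $e(S)$ by $6$, and all other arguments are unchanged. \qed

\begin{Remark}
In \cite[Remark 10.3]{SS1} it was left open whether the complex bounds hold in characteristic $3$ for multiplicative fibres at Euler numbers $36$ and $48$, and for additive fibres at $72$ and $84$. They do in the first three cases, since $B(3)=29$, $B(4)=39$ and $B^*(6)=54$. They fail in the last case. The polynomial $J=-T^6(T^2+1)$ satisfies Lemma \ref{Lem:upper} (iii) at $0$ with $\alpha=T^{-2}$, and its other two zeroes are simple. Hence $j=J^9$ gives a surface with Euler number $84$ and a fibre of type $I_{72}^*$. This is maximal, as $B^*(7)=72$.
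\end{Remark}

In characteristic $2$ the additive problem reduces to the multiplicative one. Let $M^*(n)$ be the largest $\nu$ such that $I_\nu^*$ occurs at Euler number $12n$, and put $M(0)=0$.

\begin{Proposition}\label{Prop:star2}
Let $p=2$. Then
\[
M^*(n)=\max_{1\le d\le n}\big(M(n-d)+8d-4\big).
\]
\end{Proposition}

\emph{Proof:}
Suppose that $j$ has a pole of order $N\ge1$ at a fibre of type $I_\nu^*$, placed at $\infty$. Then the surface is obtained from one with a fibre of type $I_N$ by twisting with a polynomial of odd degree $2d-1$. Such a twist changes no other fibre. By \cite[\S 5]{SS2} it gives $\nu=N+8d-4$ and $v_\infty(\Delta)=N+12d$. This accounts exactly for the terms with $d<n$. The same twist with $d=n$, applied to a constant ordinary curve, gives $\nu=8n-4$.

It remains to show that $\nu\le8n-4$ if $j$ is regular at the fibre. By Tate's algorithm \cite{Tate} there is a minimal equation with
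\[
v(a_1),\,v(a_2)\ge1,\qquad v(a_3)\ge\tfrac{\nu+3}2,\qquad v(a_4)\ge\tfrac{\nu+4}2,\qquad v(a_6)\ge\nu+3.
\]
In particular, $v(b)\ge\nu+4$. Since $j$ is regular, $v(a_1)\ge\delta/12$ where $\delta=v(\Delta)$. Now (\ref{eq:d2}) gives
\[
\delta\ge\min\left\{2\nu+6,\ \ \tfrac\delta4+\tfrac32(\nu+3),\ \ \tfrac\delta3+\nu+4\right\}.
\]
Thus $\nu\le\max\{\frac\delta2-3,\frac{2\delta}3-4\}\le8n-4$. \qed

For $n=2$ this recovers the value $M^*(2)=9+4=13$ from \cite{S}. In general, if we put $B(0)=0$ and $B^*(n)=\max_{1\le d\le n}(B(n-d)+8d-4)$, then Theorem \ref{thm} gives $B^*(n-2)\le M^*(n)\le B^*(n)$ for $n\ge3$. The two bounds differ by $16$ whenever $B(n-3)=B(n-1)$, hence for all $n\le X$ with $O(\sqrt X)$ exceptions.

\end{document}
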